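# Infinite-dimensional deformation classes in every bimeromorphic class

Claude

*Autonomous unpublished manuscript*

**Abstract.** LeBrun showed that the moduli space of complex structures on $S^2\times X$ is infinite-dimensional when $X$ is a simply connected compact hyper-Kähler manifold. He asked whether this phenomenon requires infinitely many connected components. We prove that *every* compact complex manifold of dimension at least six acquires an infinite-dimensional deformation class after a modification at one point. In particular, the phenomenon occurs within one component for manifolds of general type without automorphisms. We also show that it occurs within one component, through projective structures, on $S^2\times X$ for every compact Kähler surface $X$.

## 1. Introduction

Manifolds are connected, and dimensions are complex unless stated otherwise. A *family* is a proper holomorphic submersion of complex manifolds with connected fibres. Being fibres of one family generates an equivalence relation, whose classes are the *deformation classes*. By Ehresmann's theorem, a deformation class lies in one path component of the moduli space $\mathfrak M$ of complex structures on the underlying smooth manifold.

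Following LeBrun, call a class of compact complex manifolds *infinite-dimensional* if, for every $N$, there is a family over the polydisc $D^N$ whose fibres belong to the class and are pairwise non-biholomorphic. These fibres then have Kuranishi spaces of dimension at least $N$.

### Previous results

LeBrun [Le] proved that $\mathfrak M(S^2\times X)$ is infinite-dimensional for $X$ simply connected, compact and hyper-Kähler. His examples have unbounded Chern numbers, so they run through infinitely many components. He asked whether this is necessary.

Earlier, Catanese [Ca], building on work of Blanchard, Calabi and Sommese, found deformation spaces of unbounded dimension on products of a Riemann surface with $T^4$. Recently Viaclovsky [Vi] found Kuranishi spaces of unbounded dimension on $S^6$ and $\mathbb{CP}^3$. These constructions use special fibrations with hyper-Kähler or torus fibres. None of these results places the examples in one deformation class.

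For $\mathbb P^1$-bundles over $\mathbb P^2$, a negative answer to LeBrun's question is implicit in the literature on vector bundles. Strømme [St] proved that rank two bundles on $\mathbb P^2$ with equal Chern classes are deformation equivalent, and Bănică [Ba] constructed limits of the trivial bundle. See [AKW] for the projectivizations. We claim no novelty for that case.

All these unbounded sequences have Kodaira dimension $-\infty$.

### New results

Our main theorem needs no geometric hypothesis. A *modification of $M$ at $m$* is a complex manifold with a proper holomorphic map to $M$ that is biholomorphic over $M\setminus\{m\}$.

**Theorem A.** *Let $M$ be any compact complex manifold of dimension $n$, and let $m\in M$.*

1. *If $n\ge 6$, there is a modification $X$ of $M$ at $m$ such that the modifications of $M$ at $m$ deformation equivalent to $X$ form an infinite-dimensional class. The deformation class of $\mathbb P^1\times X$ is also infinite-dimensional.*
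2. *If $n\ge4$, there is a modification $X$ of $M$ at $m$ such that the modifications of $M$ at $m$ diffeomorphic to $X$ form an infinite-dimensional class. The space $\mathfrak M(S^2\times X)$ is also infinite-dimensional.*

**Corollary.** *For each $n\ge6$, a single deformation class contains an infinite-dimensional class of Moishezon $n$-folds of general type with trivial automorphism group. Every Kodaira dimension, and every finitely presented fundamental group, occurs in an infinite-dimensional deformation class of $n$-folds.*

For the first assertion, let $M\subset\mathbb P^{n+1}$ be a general hypersurface of degree at least $n+3$. It has no nontrivial birational self-maps. For the second, use bimeromorphic invariance and Taubes's theorem [Ta] that every finitely presented group is the fundamental group of a compact complex threefold.

The next theorem concerns products themselves, with no modification.

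**Theorem B.** *Let $X$ be a projective manifold with $\dim X\ge2$. Suppose that either $r=1$ and $X$ maps holomorphically onto a projective surface, or $r\ge\dim X$. Then for every $N$ there is a family of projective manifolds $Y_{u,t}$, $(u,t)\in D^N\times\mathbb C$, such that $Y_{u,t}\cong\mathbb P^r\times X$ for $t\neq0$ and the $Y_{u,0}$ are pairwise non-biholomorphic.*

Compact Kähler surfaces deform to projective ones, by Kodaira. So for each such surface $X$, the component of $\mathfrak M(S^2\times X)$ containing the product is infinite-dimensional. This includes LeBrun's basic example $S^2\times K3$.

The same holds for both known deformation types of irreducible hyper-Kähler fourfolds, since each has a projective member fibred over $\mathbb P^2$. Every $X$ in LeBrun's theorem deforms to a projective manifold, so the conclusion also holds for $\mathbb P^r\times X$ with $r\geq\dim X$.

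Our counting method also recovers LeBrun's theorem in all dimensions, without simple connectivity.

**Proposition C.** *The space $\mathfrak M(S^2\times X)$ is infinite-dimensional for every compact hyper-Kähler manifold $X$ of positive dimension.*

### The idea of Theorem A

We blow up smooth rational curves in one fixed modification of $M$. A connected component of the Hilbert space of a Moishezon space can have infinitely many irreducible components (see [Ko]). That alone is not enough, since blowing up a singular curve need not give a manifold. We need an unbounded connected family of *smooth* curves.

Section 3 constructs a smooth fourfold in which an embedding of $\mathbb P^1$ deforms to its own double cover. The graphs of its covers of degree $2^j$ then form such a family. Section 4 places these graphs over a single point of an arbitrary manifold. The use of rational maps of growing degree as moduli comes from [Le].

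Algebraic spaces below are of finite type over $\mathbb C$. A smooth separated one is in particular a complex manifold. Besides Hironaka's resolution theorem, we use three general results.

* The Douady space of a second countable complex space is second countable [Fu].
* A separated algebraic space of dimension one is a scheme [Kn, V.4].
* A separated morphism of algebraic spaces of finite type factors as a dense open immersion followed by a proper morphism [CLO].

## 2. Counting moduli

**Lemma 1.** *Let $W$ be a compact complex manifold and $a=\dim\operatorname{Aut}W$. Let $\mathcal Y\to B$ be a family over a ball $B\subset\mathbb C^b$. Let $q:\mathcal Y\to W$ be a holomorphic map whose restrictions $q_\beta:Y_\beta\to W$ are surjective with connected fibres. Assume that for each $\beta$, at most countably many $\beta'$ satisfy $Y_{\beta'}\cong Y_\beta$ over $W$.*

*If $b>a+2N$, there is an affine embedding $D^N\to B$ over which the fibres are pairwise non-biholomorphic.*

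*Proof.* Let $\mathcal I$ be the set of triples $(\beta,\beta',h)$ with $h:Y_\beta\to Y_{\beta'}$ biholomorphic. Taking graphs identifies $\mathcal I$ with an open subset of the Douady space of $\mathcal Y\times\mathcal Y$. Hence $\mathcal I$ is a countable union of locally closed submanifolds on each of which $\beta$ and $\rho=(\beta,\beta')$ have constant rank.

We claim that $\rho$ has rank at most $b+a$ on each of them. Otherwise $\mathcal I$ contains a polydisc of dimension $a+1$, with coordinate $s$, on which $\beta$ is constant and $\beta'$ is injective. Put
$$k_s=q_{\beta'(s)}\circ h_s:Y_\beta\to W.$$
For small $s$, the map $k_s$ sends each fibre of $k_0$ into a coordinate chart, so it is constant on that fibre. Thus $k_s=\alpha_s\circ k_0$.

The map $(s,w)\mapsto\alpha_s(w)$ is continuous and has analytic graph, so it is holomorphic. Since $\alpha_0=\mathrm{id}$, it defines a holomorphic map $s\mapsto\alpha_s\in\operatorname{Aut}W$ near $0$. The fibre $\{\alpha_s=\mathrm{id}\}$ has positive dimension. On it, $h_sh_0^{-1}$ is an isomorphism over $W$. This contradicts the hypothesis and proves the claim.

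Consequently $\rho(\mathcal I)$ is a countable union of submanifolds $R_\nu\subset B\times B$ of codimension at least $b-a>2N$. Let $\mathcal J$ be the nonempty open set of injective affine maps $j:\mathbb C^N\to\mathbb C^b$ with $j(\overline{D^N})\subset B$. The map
$$\mathcal J\times\{(u,u')\in D^N\times D^N:u\ne u'\}\to B\times B,\qquad (j,u,u')\mapsto(j(u),j(u')),$$
is a submersion. The preimage of each $R_\nu$ therefore has dimension less than $\dim\mathcal J$, and projects to a null set in $\mathcal J$. Any $j$ outside these countably many null sets works. ∎

## 3. A rational curve that deforms to its double cover

For maps $\mathbb P^1\to U$, let $\sim$ be the equivalence relation generated by belonging to one holomorphic map $S\times\mathbb P^1\to U$, with $S$ a connected complex manifold. Put $\mathrm{sq}[a:b]=[a^2:b^2]$.

**Proposition 2.** *There are a smooth irreducible separated algebraic space $U$ of dimension four, a proper birational morphism from $U$ to an affine variety, and an embedding $\iota:\mathbb P^1\to U$ with $\iota\sim\iota\circ\mathrm{sq}$.*

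We first recall the standard description of small resolutions of nodes. Suppose that along a smooth curve a fourfold is étale locally
$$\{\xi_1\xi_2=\xi_3\xi_4\}\times\mathbb A^1.$$
We call this a *curve of nodes*. Its projectivized normal cone is a bundle of smooth quadric surfaces. A *ruling* is a continuous choice of one of the two rulings of these quadrics.

A ruling determines a small resolution, as an algebraic space, compatibly with étale base change. Locally it is the blow-up of $(\xi_1,\xi_3)$ or of $(\xi_1,\xi_4)$. Its exceptional set is a $\mathbb P^1$-bundle over the curve. Since the local class group is $\mathbb Z$, every projective small resolution arises from a ruling.

### 3.1. The local model

Let $H\subset\mathbb A^5$ be the irreducible hypersurface defined by
$$F=x^2+y^3+wz^2+yw^3+2vyz-v^2w^2.$$
It is a slice of the universal flop of length two of Curto and Morrison [CM], and a deformation of Laufer's example. We verify the properties we need directly.

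The polynomial $F$ is homogeneous for the weights $(9,6,7,5,4)$ of $(x,y,z,v,w)$. Put
$$T_1=\{(0,0,0,v,0)\},\qquad T_2=\{(0,-s^6,-s^7,s^5,-s^4)\},$$
and write $\Sigma=T_1\cup T_2$ and $T_i^*=T_i\setminus\{0\}$.

Substitution shows that $F$ and $dF$ vanish on $\Sigma$. Along $T_1^*$ the transverse quadratic part $x^2+2vyz-v^2w^2$ is nondegenerate. At the point $s=1$ of $T_2$, the Hessian in $(y,z,w)$ is
$$\begin{pmatrix}-6&2&3\\2&-2&-2\\3&-2&4\end{pmatrix},$$
with determinant $50$. By homogeneity and the Morse lemma, both $T_i^*$ are curves of nodes.

Define $\widetilde H\subset\mathbb A^5\times\mathbb P^2_{[\lambda:\mu:\gamma]}$ by the vanishing of
$$\begin{aligned}
e_1&=\gamma^2+y\lambda^2-2v\lambda\mu+w\mu^2,\\
e_2&=z\lambda+y\mu-w\gamma,\\
e_3&=wy\lambda-(x+vw)\mu+z\gamma,\\
e_4&=(x-vw)\lambda+w^2\mu+y\gamma.
\end{aligned}$$
These satisfy $\lambda e_3+\mu e_4=we_1+\gamma e_2$. By $e_1$, the charts $\lambda=1$ and $\mu=1$ cover $\widetilde H$.

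In the chart $\lambda=1$, the equation $e_3$ is redundant and $e_1,e_2,e_4$ determine $y,z,x$. So this chart is $\mathbb A^4$, with coordinates $\mu,\gamma,v,w$. In the chart $\mu=1$, the equation $e_4$ is redundant, $e_3$ determines $x$, and
$$\det\frac{\partial(e_1,e_2)}{\partial(w,y)}=1+\gamma\lambda^2.$$
So $\lambda,\gamma,v,z$ are local coordinates along $\lambda=0$. Thus $\widetilde H$ is a smooth irreducible fourfold.

The coefficient matrix of the linear forms $e_2,e_3,e_4$ has determinant $-wF$. Since $w\not\equiv0$ on $\widetilde H$, the projection maps $\widetilde H$ to $H$. The $2\times2$ minors of this matrix include
$$y^2+w^3,\quad z^2+w^2y,\quad yz-vw^2\pm wx,\quad x^2-v^2w^2+yw^3.$$
A common zero with $w=0$ lies on $T_1$. A common zero with $w\ne0$ lies on $T_2$, with $s=z/y$.

Off $\Sigma$, each scheme-theoretic fibre of the projection is therefore at most one reduced point. There the projection is a closed immersion, and by dimension it is an isomorphism onto $H\setminus\Sigma$. In particular, $\operatorname{Sing}H=\Sigma$.

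Over $T_1$ the fibre is the conic $\gamma^2=2v\lambda\mu$. Over $T_2^*$ it is the line $\gamma=s^3\lambda+s^2\mu$. So $\widetilde H\to H$ is a projective small resolution, and it selects a ruling along each $T_i^*$.

We obtain two holomorphic families of maps $\mathbb P^1\to\widetilde H$:
$$\begin{aligned}
\iota_s[a:b]&=[a:b:s^3a+s^2b]&&\text{over the point $s$ of }T_2,\\
\kappa_t[a:b]&=[a^2:b^2:tab]&&\text{over the point $v=t^2/2$ of }T_1.
\end{aligned}$$
For $s,t\neq0$ they are isomorphisms onto fibres. The map $\iota_0$ is an embedding, and
$$\kappa_0=\iota_0\circ\mathrm{sq}.\tag{1}$$

We now construct a fourfold with the same singularity as $(H,0)$, in which $T_1$ and $T_2$ are two branches of one irreducible curve.

### 3.2. Joining the branches

Let $I$ be the ideal of $\Sigma$ and $J$ the Jacobian ideal of $F$. Euler's identity gives $F\in J$, so $\sqrt J=I$. Choose $k\ge3$ with $I^k\subset IJ^2$, and let $Z\subset\mathbb A^5$ be the subscheme defined by $I^k$.

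At the generic point of $T_i$, the completed local ring of $\mathbb A^5$ is $K_i[[\xi_1,\dots,\xi_4]]$, where $K_1=\mathbb C(v)$ and $K_2=\mathbb C(s)$. By the formal Morse lemma, we may assume that $F$ is a nondegenerate quadratic form over $K_i$.

This form is isotropic by Tsen's theorem. Its discriminant is a square, because the selected ruling is defined over $K_i$. It is therefore split. So we may arrange that
$$F=\xi_1\xi_2-\xi_3\xi_4$$
and that the selected ruling contains $\{\xi_1=\xi_3=0\}$.

The substitution $v\mapsto1-s$, $\xi_j\mapsto\xi_j$ identifies the two generic local rings of $Z$. It spreads out to an isomorphism $\psi:Z_2\to Z_1$ between open subschemes $Z_i\subset Z$ supported on nonempty open subsets of $T_i^*$. We may assume that $\psi$ preserves $F$ and the rulings.

Let $Z'\subset Z$ be the open subscheme on $\{0\}\cup Z_1\cup Z_2$. The diagonal and the graphs of $\psi$ and $\psi^{-1}$ form an étale equivalence relation on $Z'$.

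This relation is closed. Indeed, a point of $Z'\times Z'$ in the closure of the graph of $\psi$ has parameters with $v=1-s$. So one of its two coordinates is not the origin. That coordinate lies in $Z_1$ or $Z_2$, and the point then lies on the graph.

The quotient $\overline Z$ is thus a separated algebraic space of dimension one, hence a scheme. Its reduction is an *irreducible* curve $T$, smooth away from the image $o$ of $0$. The map $Z'\to\overline Z$ is étale. The function $F$ descends to $\overline Z$, and the rulings descend to one ruling along $T\setminus\{o\}$.

The tangent space of $\overline Z$ at $o$ has dimension five. After Zariski shrinking around $o$, we can therefore embed $\overline Z$ as a closed subscheme of a smooth affine fivefold $P$. (Embed it in some $\mathbb A^e$ and impose $e-5$ of its equations whose differentials at $o$ are independent.) Extend the descended function to $G\in\mathcal O(P)$, and set
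$$H'=\{G=0\}.$$

The henselian local rings of $(P,o)$ and $(\mathbb A^5,0)$ both surject onto
$$\mathcal O^h_{\overline Z,o}=\mathcal O^h_{Z,0}.$$
Lifting the five coordinates identifies these two regular rings compatibly with the surjections. Under this identification, $G-F\in I^k\subset IJ^2$.

We now use Tougeron's argument. Write the coordinates as $x_i$, put $F_i=\partial F/\partial x_i$, and write
$$G-F=\sum g_{ij}F_iF_j,\qquad g_{ij}\in I.$$
For $\theta_i=x_i+\sum_ju_{ij}F_j$, Taylor's formula gives
$$F(\theta)=F+\sum\bigl(u_{ij}+Q_{ij}(x,u)\bigr)F_iF_j,$$
where the polynomials $Q_{ij}$ have order at least two in $u$. Hensel's lemma solves $u_{ij}+Q_{ij}=g_{ij}$ uniquely in the maximal ideal. Uniqueness modulo $I$ gives $u_{ij}\in I$. Hence $\theta$ is an automorphism with
$$F(\theta)=G,\qquad \theta\equiv\mathrm{id}\pmod{I^2}.$$

Thus $(H',o)$ and $(H,0)$ have isomorphic henselizations. The isomorphism matches $T$ with $\Sigma$. It also matches the rulings, because $\theta$ acts trivially on $I/I^2$.

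Represent this isomorphism by étale maps $H\leftarrow H''\to H'$. After Zariski shrinking, we may assume that:

* $H'$ is an affine variety and $H''\to H'$ is surjective;
* the preimages of $0$ and of $o$ are the same single point;
* the preimages of $\Sigma$ and $T$ coincide, together with their rulings.

Then $H'$ is smooth off $T$, and $T\setminus\{o\}$ is a curve of nodes. Its ruling defines a small resolution of $H'\setminus\{o\}$, whose pullback agrees with that of $\widetilde H$. By étale descent, this resolution and $\widetilde H\times_HH''$ glue to an algebraic space $U\to H'$.

The space $U$ is smooth and the morphism is proper, since both properties can be checked over $H''$. In particular, $U$ is separated. It is irreducible and birational to $H'$.

### 3.3. Proof of Proposition 2

Over an analytic neighbourhood of $o$, the space $U$ is identified with $\widetilde H$. So $\iota_s$ and $\kappa_t$ are maps to $U$ for small $s$ and $t$.

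The exceptional set over $T\setminus\{o\}$ is a $\mathbb P^1$-bundle over a connected smooth curve. The isomorphisms from $\mathbb P^1$ onto its fibres form a principal $\mathrm{PGL}_2$-bundle over that curve, hence a connected complex manifold. This manifold contains both $\iota_s$ and $\kappa_t$ for small nonzero $s,t$. By (1),
$$\iota_0\sim\iota_s\sim\kappa_t\sim\kappa_0=\iota_0\circ\mathrm{sq}.$$
Take $\iota=\iota_0$. ∎

## 4. Placing the curves over one point

Let $V$ be a smooth irreducible separated algebraic space of dimension $n-1$, with a birational morphism to an affine variety. Let $A\subset K\subsetneq V$ be closed subspaces, with $A$ smooth and nonempty.

Let $\Omega$ be the blow-up of $V\times\mathbb P^1$ along $A\times\{\infty\}$, with the strict transform of $V\times\{\infty\}$ removed. Write $\tau$ for the affine coordinate on $\mathbb P^1$. If local coordinates $a_1,\dots,a_e$ cut out $A$, then over a neighbourhood of $\infty$ the space $\Omega$ is obtained by replacing each coordinate $a_i$ by $\tau a_i$. Two facts follow.

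* If $c\in\mathcal O(V)$ vanishes on $A$, then $c\tau$ is regular on $\Omega$.
* If $f:\mathbb P^1\to V$ is holomorphic and $f(\infty)\in A$, its graph lifts to a section of $\Omega\to\mathbb P^1$. This lifting is holomorphic in families.

**Proposition 3.** *There are a modification $\mathcal W$ of $\mathbb C^n$ at $0$ and a local biholomorphism $\Omega\to\mathcal W$ that maps the preimage of $K$ injectively into the fibre over $0$.*

*Proof.* Choose a Noether normalization of the affine variety, and a regular function on it that is a primitive element for the resulting field extension. Pull them back to
$$p:V\to\mathbb A^{n-1},\qquad h\in\mathcal O(V).$$
The minimal polynomial of $h$ is monic with coefficients in $\mathbb C[p]$. Let $\delta\neq0$ be its discriminant.

Choose a nonzero $c\in\mathbb C[p]$ such that:

* $\delta$ divides $c$, and $c$ vanishes on $K$;
* on $V_c=\{c\ne0\}$, the map $p$ is étale and $(p,h)$ is injective.

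This is possible because $p$ maps every proper closed subset of $V$ into a hypersurface.

Let $P$ now denote the blow-up of $\mathbb A^n$ at $0$. Use the chart with coordinates $(\sigma,p)$ in which the blow-down is $(\sigma,p)\mapsto(\sigma,\sigma p)$. Let $\Lambda$ be the closure in $P$ of $\{\sigma=c(p)=0\}$. It lies in the exceptional divisor. Define
$$\Psi:\Omega\to P,\qquad \Psi=(ch+c^3\tau,\ p).$$
Then $\Psi^{-1}(\Lambda)=\{c=0\}$. The complement of this set is $V_c\times\mathbb A^1$, and there $\Psi$ is étale.

Put $S=\Omega\sqcup(P\setminus\Lambda)$, and let $S^\circ$ be the part of $S$ lying over $P\setminus\Lambda$. Let $R'$ be the complement of the diagonal in $S^\circ\times_PS^\circ$. It is open and closed there, since $S^\circ\to P$ is separated and étale. Then
$$R=\Delta_S\sqcup R'$$
is an étale equivalence relation on $S$.

*We claim that $R'$ is closed in $S\times S$.* It is constructible, so we may test this with sequences in the classical topology. If the claim fails, some sequence in $R'$ converges to a pair lying over $\Lambda$. Both limit points belong to $\Omega$. So the sequence eventually consists of pairs
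$$(u,\tau)\ne(u',\tau')\quad\text{in }V_c\times\mathbb A^1$$
with
$$p(u)=p(u'),\qquad 0\neq c\to0,\qquad h(u)-h(u')=c\,(c\tau'-c\tau).$$
If $u=u'$, the last equation gives $\tau=\tau'$. So $u\ne u'$, and $h(u)$ and $h(u')$ are distinct roots of the minimal polynomial at $p(u)$.

The functions $p$ and $c\tau$ are regular on $\Omega$, so they are bounded along both convergent sequences. Hence all the roots are bounded, and two of them differ by $O(|c|)$. It follows that $|\delta|=O(|c|^2)$. But $\delta$ divides $c$, so $|c|=O(|\delta|)$. Together these contradict $0\ne c\to0$, which proves the claim.

Therefore $\Omega'=S/R$ is a smooth *separated* algebraic space. The map $\Omega'\to P$ is an isomorphism over $P\setminus\Lambda$, and this open part is dense in $\Omega'$. The map $\Omega\to\Omega'$ is étale, and it is injective on $\{c=0\}$.

By [CLO], $\Omega'$ is a dense open subspace of a reduced algebraic space proper over $P$. No points are added over $P\setminus\Lambda$, where $\Omega'$ is already proper. Resolve the singularities without changing the smooth locus, and call the result $\mathcal W$. The composite $\mathcal W\to P\to\mathbb A^n$ is proper and is an isomorphism off $0$. The preimage of $K$ lies in $\{c=0\}$, which maps to $0$. ∎

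## 5. Proof of Theorem A

Take $A\subset K\subset V$ as in Section 4. Use a coordinate ball at $m$ to glue the corresponding part of $\mathcal W$ to $M\setminus\{m\}$. This gives a compact modification $W$ of $M$ at $m$.

By Proposition 3, each holomorphic map $f:\mathbb P^1\to K$ with $f(\infty)\in A$ gives a smooth rational curve $\Gamma_f\subset W$ lying over $m$. Distinct maps give distinct curves. Put
$$X_f=\operatorname{Bl}_{\Gamma_f}W.$$
This is again a modification of $M$ at $m$.

A holomorphic family of such maps over a manifold $S$ gives a closed embedding $S\times\mathbb P^1\subset S\times W$ over $S$. Blowing it up gives a family with fibres $X_f$.

The map $X_f\to W$ determines $\Gamma_f$ as the locus where the fibre dimension jumps, so it determines $f$. The same is true of $\mathbb P^1\times X_f\to W$. Hence Lemma 1 applies, for both $X_f$ and $\mathbb P^1\times X_f$, to any ball of pairwise distinct maps $f$. The manifold $W$, and so the number $a$, stays fixed.

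**Part (1).** Let $n\ge6$, and let $U$ and $\iota$ be as in Proposition 2. Take
$$V=U\times\mathbb A^{n-5},\qquad A=K=U\times\{0\}.$$
Every map $f:\mathbb P^1\to U$ is then allowed, and $f\sim f'$ implies that $X_f$ and $X_{f'}$ are deformation equivalent.

Precomposing $\iota\sim\iota\circ\mathrm{sq}$ with iterates of $\mathrm{sq}$ gives $\iota\sim\iota\circ\mathrm{sq}^j$ for all $j$. The self-maps of $\mathbb P^1$ of degree $2^j$ form a connected manifold of dimension $2^{j+1}+1$. Thus $X_{\iota\circ g}$ is deformation equivalent to $X=X_\iota$ whenever $\deg g$ is a power of two.

Given $N$, choose $j$ with $2^{j+1}+1>a+2N$, and apply Lemma 1 to a ball of maps of degree $2^j$. This proves (1).

**Part (2).** We use Hironaka's algebraic space $U_3\to\mathbb A^3$ (cf. [Ha, Appendix B, Example 3.4.2]). It is obtained by blowing up an irreducible nodal plane cubic. Near the node, one blows up first one branch and then the strict transform of the other.

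The fibre over the node is a union $\ell\cup\ell'$ of two smooth rational curves. A general exceptional fibre specializes to $\ell+\ell'$ along one branch and to $\ell'$ along the other. So $[\ell]=0$ in $H_2(U_3,\mathbb Z)$. As a smooth proper modification of $\mathbb C^3$, the space $U_3$ is simply connected. By the Hurewicz theorem, $\ell$ is null-homotopic.

Take
$$V=U_3\times\mathbb A^{n-4},\qquad K=\ell\times\{0\}\cong\mathbb P^1,\qquad A=\{\infty\}\subset K.$$
Polynomials of degree $d\ge1$ form a $(d+1)$-dimensional family of allowed maps $f$. By Lemma 1, it remains to show that all the resulting $X_f$ are diffeomorphic.

In coordinates centred at $A$, the lifted graph near $\infty$ is given by $\tau f(\tau)$. Multiplying by a cutoff function gives a homotopy, through sections of $\Omega\to\mathbb P^1$, to the lifted graph of a smooth map that is constant near $\infty$. That map is null-homotopic through maps equal to $A$ near $\infty$, and this homotopy also lifts. So all the $\Gamma_f$ are homotopic in $W$.

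Since $\dim_{\mathbb R}W\ge8$, Whitney's theorem shows that these embedded spheres are ambient isotopic. Their complex normal bundles all have degree $c_1(W)\cdot\Gamma_f-2$.

On an oriented real bundle of rank $2e\ge6$ over $S^2$, a compatible complex structure is determined up to homotopy by its degree. Indeed, $SO(2e)/U(e)$ is simply connected, and its $\pi_2$ injects into $\pi_1U(e)$. The diffeomorphism type of a blow-up depends only on the isotopy class of the centre and the homotopy class of the complex structure on its normal bundle. So the $X_f$ are all diffeomorphic. ∎

## 6. Proof of Theorem B

For balls $B$ of arbitrarily large dimension, we construct a vector bundle $\mathcal E$ of rank $r+1$ on $X\times B\times\mathbb C$ such that:

* $\mathcal E_{\beta,t}$ is trivial for $t\ne0$;
* the bundles $\mathcal E_{\beta,0}$ have trivial determinant and are pairwise non-isomorphic.

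This suffices. Two bundles with trivial determinant have isomorphic projectivizations over $X$ only if they differ by one of the finitely many $(r+1)$-torsion line bundles. So Lemma 1 applies to $\mathbb P(\mathcal E_{\beta,0})\to X$. Restricting $\mathbb P(\mathcal E)$ to $D^N\times\mathbb C$ then gives the required family.

**The case $r=1$.** Composing with a finite projection, we obtain a surjection $\phi:X\to\mathbb P^2$. We pull back explicit limits of the trivial bundle on $\mathbb P^2$, of the kind studied in [Ba, St].

Let $B$ be a small ball around a general point of the Grassmannian of pencils $\langle a,b\rangle$ of plane curves of degree $d$. Choose the basis $a,b$ holomorphically on $B$. We may assume that each base scheme $Z=\{a=b=0\}$ consists of $d^2$ distinct regular values of $\phi$. We may also assume that one fixed form $g$ of degree $2d$ vanishes at no point of any $Z$.

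On $\mathbb P^2\times B\times\mathbb C$ put
$$\Xi=\begin{pmatrix}a^2&ab+tg\\ab-tg&b^2\end{pmatrix},\qquad
\mathcal F=\ker\Bigl(\mathcal O^{\oplus2}\xrightarrow{\ \Xi\ }\bigl(\mathcal O(2d)/t^2\bigr)^{\oplus2}\Bigr).$$
We have $\det\Xi=t^2g^2$. Where $g\ne0$, the columns of the adjugate of $\Xi$ are a local basis of $\mathcal F$. Where $a\ne0$, the vectors $(t^2,0)$ and $(ab+tg,-a^2)$ are a local basis. The case $b\ne0$ is symmetric. So $\mathcal F$ is locally free, its determinant is $t^2\mathcal O\cong\mathcal O$, and it is trivial for $t\ne0$.

Let $E=\mathcal F_{\beta,0}$. These bases show that $E\to\mathcal O^{\oplus2}$ factors as
$$E\twoheadrightarrow I_Z(-d)\subset\mathcal O(-d)\xrightarrow{(b,-a)}\mathcal O^{\oplus2}.$$
Since $E\cong E^\vee$, the bundle $E(-d)$ has a section with zero scheme $Z$. Hence, with $L=\phi^*\mathcal O(d)$, the bundle $\phi^*E\otimes L^{-1}$ has a section whose zero set is $\phi^{-1}(Z)$, of codimension two.

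The wedge product of this section with any other lies in $H^0(L^{-2})=0$. Their ratio is therefore regular outside codimension two, hence constant. So $\phi^*E$ determines $Z$. In turn, $Z$ determines the pencil $H^0(I_Z(d))$. Take $\mathcal E=\phi^*\mathcal F$ and let $d\to\infty$.

**The case $r\ge\dim X$.** Let $L$ be a high power of an ample line bundle. Let $B$ be a ball in the Grassmannian of $(r+1)$-dimensional subspaces $V\subset H^0(L)$, consisting of base-point-free subspaces. There are exact sequences
$$0\to L^{-1}\xrightarrow{\ e_V\ }V^\vee\otimes\mathcal O\to Q_V\to0.$$
Let $\mathcal E$ be the cokernel of the subbundle inclusion
$$(t,e_V):L^{-1}\to L^{-1}\oplus(V^\vee\otimes\mathcal O).$$
It is trivial for $t\ne0$. At $t=0$ it is $E=L^{-1}\oplus Q_V$, which has trivial determinant.

Kodaira vanishing gives $H^0(L^{-1})=H^1(L^{-1})=0$, so $H^0(E)=V^\vee$. The kernel of the evaluation map of $E$ recovers $e_V$, and hence $V\subset H^0(L)$. Finally, $\dim B\to\infty$ as the power grows. ∎

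## 7. Proof of Proposition C

Let $Z\to\mathbb P^1$ be the twistor family of $X$. It is smoothly trivial. Its Kodaira–Spencer map vanishes nowhere by [Le, Lemma 1], which does not assume simple connectivity.

Stratify the space of isomorphisms $Z_\zeta\to Z_{\zeta'}$ as in Lemma 1. No stratum contains a disc on which $\zeta$ is constant and $\zeta'$ is not, since such a disc would trivialize the family over an open set. Therefore
$$\{(\zeta,\zeta'):Z_\zeta\cong Z_{\zeta'}\}$$
is a countable union of points and of graphs of holomorphic maps $\varphi_\nu$ defined on discs.

Let $f$ and $g$ be nonconstant rational maps with $f^*Z\cong g^*Z$ over $\mathbb P^1$. Then for some $\nu$ we have $g=\varphi_\nu\circ f$ at uncountably many points. The equality therefore holds on a component of the domain of $\varphi_\nu\circ f$. Given $f$, this leaves only countably many possibilities for $g$.

Apply Lemma 1 with $W=\mathbb P^1$ to the manifolds $f^*Z$, where $f$ ranges over a ball of rational maps of large degree. Each $f^*Z$ is diffeomorphic to $S^2\times X$. ∎

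**What is not proved.** We do not know whether Theorem A(1) holds for $n=3,4,5$, or whether its examples can be chosen Kähler when $M$ is Kähler. We also do not know whether $\mathfrak M(S^2\times X)$ has an infinite-dimensional component for every hyper-Kähler $X$.

## References

[AKW] A. Asok, S. Kebekus, M. Wendt, *Comparing $\mathbb A^1$-h-cobordism and $\mathbb A^1$-weak equivalence*, arXiv:1410.3038.

[Ba] C. Bănică, *Topologisch triviale holomorphe Vektorbündel auf $\mathbb P^n(\mathbb C)$*, J. reine angew. Math. 344 (1983).

[Ca] F. Catanese, *Deformation in the large of some complex manifolds, I*, Ann. Mat. Pura Appl. 183 (2004).

[CLO] B. Conrad, M. Lieblich, M. Olsson, *Nagata compactification for algebraic spaces*, J. Inst. Math. Jussieu 11 (2012).

[CM] C. Curto, D. R. Morrison, *Threefold flops via matrix factorization*, arXiv:math/0611014.

[Fu] A. Fujiki, *Countability of the Douady space of a complex space*, Japan. J. Math. 5 (1979).

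[Ha] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[Kn] D. Knutson, *Algebraic Spaces*, Lecture Notes in Math. 203, Springer, 1971.

[Ko] J. Kollár, *Moishezon morphisms*, arXiv:2102.02614.

[Le] C. LeBrun, *Twistors, hyper-Kähler manifolds, and complex moduli*, Springer INdAM Series 23 (2017), 207–214; arXiv:1702.03996.

[St] S. A. Strømme, *Deforming vector bundles on the projective plane*, Math. Ann. 263 (1983).

[Ta] C. H. Taubes, *The existence of anti-self-dual conformal structures*, J. Differential Geom. 36 (1992).

[Vi] J. Viaclovsky, *Combs and complex structures on the six-sphere*, arXiv:2610.10451.
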